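\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
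\newcommand{\cI}{\mathcal I}
\newcommand{\sT}{\mathsf T}
\newcommand{\sat}{\mathfrak s}
\newcommand{\bi}{{\boldsymbol\iota}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\trace}{tr}

\begin{document}
\title{Optimal Quadrature Rates for the Stationary Diffusion Equation with L\'evy Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast expected values can be computed by deterministic quadrature when a diffusion coefficient is a transformed, Mat\'ern-smoothed L\'evy noise. The expansion coefficients of such a field are dependent, so the theory of sparse tensor rules does not apply. For every kernel parameter $\alpha>d/2$ and every L\'evy measure with a suitable exponential moment, we construct rules that use $n$ solutions of the boundary value problem and have error $n^{-(4\alpha/d-1)+o(1)}$. The exponent always exceeds one, does not depend on the activity of the small jumps, and is optimal already for the second moment of the solution. For noise with tail index $\gamma$, including stable noise, the optimal exponent for bounded holomorphic functionals is shown to be the minimum of $4\alpha/d-1$ and $\gamma/(1+d/\min\{1,2\alpha-d\})$. The main tool is an induction on spatial scales which uses independence on disjoint regions in place of independent coordinates.
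\end{abstract}

\section{Introduction}

Uncertainty quantification for the stationary diffusion equation
\begin{equation}\label{eq:pde}
-\nabla\cdot(a\nabla u)=f\quad\text{in a bounded domain }D\subset\R^d
\end{equation}
with a random conductivity $a$ comes down to computing expected values of functionals of $u$. Each evaluation of such a functional costs one solution of a boundary value problem. The basic question is therefore how quickly the error can decay with the number $n$ of solves, and in particular whether the Monte Carlo rate $n^{-1/2}$ can be beaten.

If $a$ is parametrized by a sequence of \emph{independent} random variables, there is a well-developed answer. Holomorphic dependence of $u$ on $a$ leads to sparse polynomial expansions \cite{CDS,BCDM} and to sparse grid rules with dimension-independent rates. This is known for uniform \cite{ZS}, Gaussian \cite{Dung,DNSZ} and, more recently, gamma distributed parameters \cite{DHN}. Smoothness is essential: on Lipschitz functionals, deterministic quadrature is equivalent to quantization, which is very slow in infinite dimensions \cite{DMR,LuPa}.

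Ernst, Gottschalk, Kalmes, Kowalewitz and Reese \cite{EGKKR} proposed the model $a=T(Z_k)$ for media with localized features and heavy tails. Here $Z$ is a L\'evy noise, $Z_k=k*Z$ is its convolution with the Mat\'ern kernel $k$ of $(m^2-\Delta)^{-\alpha}$, and $T$ is a positive function such as $\exp$. They proved that $u$ has moments and that modal truncations of $Z_k$ converge. They also pointed out the obstacle to using the model: the coefficients of the expansion are uncorrelated but dependent. The first open problem they list is to find quadrature rules for such laws. They further ask about small jumps of infinite variation and about stable noise.

Later work approached the quadrature problem by learning a transport map to a product measure, with experiments for 9 and 25 modes \cite{LtI}. The accompanying analysis \cite{GPR} treats positive densities on a cube of fixed dimension, and for non-product laws its convergence exponent is inversely proportional to that dimension. To our knowledge, no algebraic rate has been proved for any deterministic rule for the full model with jumps. We settle the problem in three parts.

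First, we construct quadrature rules. Let $e_n$ be the smallest worst-case error of an $n$-point rule for $\E F(Z_k)$, where $F$ is holomorphic on a strip around the real functions in $C(\bar D)$ and is bounded by $\e^{\kappa\|\Re z\|_\infty}$. Suppose that $2\alpha>d$, which is exactly the range in which $k$ is bounded, and that the L\'evy measure $\nu$ integrates $|s|^\gamma\e^{\kappa k(0)|s|}$ at infinity. Theorem~\ref{thm:main} states that $e_n\le n^{-r_*+o(1)}$, where
\begin{equation}\label{eq:rstar}
r_*:=\min\Big\{\frac{4\alpha}{d}-1,\ \frac{\gamma}{d_*}\Big\},\qquad d_*:=1+\frac{d}{\min\{1,2\alpha-d\}}.
\end{equation}
No condition is imposed on the small jumps. The nodes are real functions, and the absolute values of the weights sum to $n^{o(1)}$.

Second, we show that both terms in \eqref{eq:rstar} are sharp (Corollary~\ref{cor:sharp}). All nondeterministic light-tailed noises thus have the same optimal exponent $4\alpha/d-1$, whether they are Gaussian, Poisson or gamma. Dependence of the coefficients has no effect on the exponent. Heavy tails do have one: for stable noise in dimension $d\ge3$, no deterministic method reaches the Monte Carlo rate on this class of functionals.

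Third, we apply the rules to \eqref{eq:pde}. They give the rate \eqref{eq:rstar} for the moments of the solution and of its flux (Theorem~\ref{thm:pde}). For $T=\exp$ the rate $n^{-(4\alpha/d-1)+o(1)}$ holds for every moment whose existence is proved in \cite{EGKKR}. In every dimension, this exponent cannot be improved for the second moment of $u$, uniformly in the right-hand side (Theorem~\ref{thm:pdelower}).

The construction expands the noise in a wavelet basis, so that the coefficients are indexed by a tree. Disjoint subtrees are independent and are coupled only through their common ancestors. Trigonometric interpolation in an ancestor variable replaces it by characters, and a character of a Poisson integral factorizes over the points of the process. Hence the problem splits into two independent problems of the same kind, provided that we allow a multiplicative weight. We split until the accuracy required of a subtree is moderate compared with its depth. There a Taylor expansion suffices, and the cumulant tensors have small rank. The total overhead of all splittings is $n^{o(1)}$.

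Several ingredients come from elsewhere. Two independent subproblems are combined by Smolyak's formula \cite{Smolyak}. The count of the splittings is modelled on the adaptive partitions of Birman and Solomyak \cite{BS}. The benefit of localized expansions was shown in \cite{BCDM}. That quadrature gains over approximation because linear terms drop out is known for product measures \cite{ZS,Dung}. Taylor expansions in dyadic blocks are used for Kolmogorov widths in \cite{LZ}, and tail-limited rates in finite dimensions appear in \cite{BRS}.

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:tree} proves the quadrature theorem on trees, and Section~\ref{sec:levy} transfers it to L\'evy fields. Lower bounds are the subject of Section~\ref{sec:lower}, and the diffusion equation that of Section~\ref{sec:pde}. Section~\ref{sec:outlook} lists what remains open. Two technical lemmas are proved in the appendices.

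\section{L\'evy Random Fields and Holomorphic Functionals}\label{sec:setting}

We describe the random fields, the integrands and the error criterion. The letters $c,C$ denote positive constants whose values may change from line to line.

\subsection{Smoothed L\'evy Noise}

Let $D\subset\R^d$ be a bounded Lipschitz domain, $m>0$ and $\tau:=2\alpha-d>0$. The Mat\'ern kernel has Fourier transform $\hat k(\xi)=(m^2+|\xi|^2)^{-\alpha}$. Equivalently,
\begin{equation}\label{eq:kernel}
k(x)=\frac{(4\pi)^{-d/2}}{\Gamma(\alpha)}\int_0^\infty u^{\tau/2-1}\e^{-m^2u-|x|^2/(4u)}\dd u .
\end{equation}
It is positive, continuous, radial, strictly decreasing in $|x|$ and smooth away from $0$, and it decays exponentially. A L\'evy noise $Z$ with triplet $(b,\sigma^2,\nu)$, where $\int\min\{1,s^2\}\,\nu(\mathrm ds)<\infty$, is defined by
\[
\E\,\e^{iZ(f)}=\exp\int_{\R^d}\psi(f(y))\dd y,\qquad
\psi(t)=ibt-\frac{\sigma^2t^2}2+\int\big(\e^{its}-1-its\one_{|s|\le1}\big)\,\nu(\mathrm ds).
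\]
It is the sum of a drift, a Gaussian white noise and a jump part. The jumps $(y,s)$ form a Poisson process with intensity $\mathrm dy\,\nu(\mathrm ds)$. We call $Z$ \emph{nondeterministic} if $(\sigma,\nu)\ne(0,0)$.

\begin{assumption}\label{ass:levy}
The numbers $\kappa\ge0$ and $\gamma>0$ satisfy $\int_{|s|>1}|s|^\gamma\e^{\kappa k(0)|s|}\,\nu(\mathrm ds)<\infty$.
\end{assumption}

This assumption is in force throughout. It gives $|\psi(t)|\le C|t|^{\min\{1,\gamma\}}$ near $0$, so $Z_k(x):=Z(k(x-\cdot))$ is well defined. Lemma~\ref{lem:rep} will show that $Z_k$ has a version with paths in $C(\bar D)$ and that $\E\,\e^{\kappa\|Z_k\|_\infty}<\infty$.

We use two standard facts about a Poisson process $\Pi$ with finite intensity measure $\lambda$, see \cite{LaPe}. Its restrictions to disjoint sets are independent, and for bounded measurable complex $f$,
\begin{equation}\label{eq:pgf}
\E\prod_{\zeta\in\Pi}f(\zeta)=\exp\int(f-1)\dd\lambda ,
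\end{equation}
where points are counted with multiplicity.

\subsection{Quadrature Rules}

For functions on $\bar D$ and for vectors, $\|\cdot\|$ denotes the supremum norm.

\begin{definition}
For $\rho>0$ let $\Sigma_\rho:=\{z\in C(\bar D;\CC):\|\Im z\|<\rho\}$. The space $\cH_{\rho,\kappa}$ consists of the holomorphic functions $F:\Sigma_\rho\to\CC$ with
\[
\|F\|_{\rho,\kappa}:=\sup_{z\in\Sigma_\rho}|F(z)|\,\e^{-\kappa\|\Re z\|}<\infty .
\]
A \emph{rule} is a finite sum $\cA(F)=\sum_jw_jF(z_j)$ with real nodes $z_j$. Its \emph{mass} is $\sum_j|w_j|$. The $n$-th minimal error is
\[
e_n:=\inf_{\cA\text{ with at most }n\text{ nodes}}\ \sup_{\|F\|_{\rho,\kappa}\le1}|\E F(Z_k)-\cA(F)|.
\]
\end{definition}

We allow complex weights during the construction. The map $F\mapsto\overline{F(\bar\cdot)}$ preserves the norm, so replacing the weights by their real parts at the end does not increase the worst-case error. For real $z,z'$, Cauchy's estimate gives
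\begin{equation}\label{eq:lip}
|F(z)-F(z')|\le C\|F\|_{\rho,\kappa}\,\e^{\kappa\max\{\|z\|,\|z'\|\}}\|z-z'\|.
\end{equation}

\section{Quadrature for Poisson Integrals Indexed by a Tree}\label{sec:tree}

This section contains the core of the argument. It is finite-dimensional, with constants that do not depend on the dimension.

\subsection{Twisted Expectations}

The vertices of the binary tree are the finite words $P$ in the letters $0,1$. We write $|P|$ for the length, $\emptyset$ for the root, and $Q\succeq P$ if $P$ is a prefix of $Q$. Fix $A\ge1$, $\varepsilon\in(0,1]$ and $r\ge1$, and put $\beta_\ell:=A2^{-\varepsilon\ell}$ and $p:=1/(1+r)$. All constants in this section depend only on $A,\varepsilon,r$.

\begin{assumption}\label{ass:tree}
Let $(M,\lambda)$ be a finite measure space and $L\in\N$. Each vertex $P$ carries a measurable set $M_P$, a number $\omega_P\ge0$ and a measurable function $v_P:M\to\R$ such that
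\begin{enumerate}[(i)]
\item $M_\emptyset=M$, $M_P$ is the disjoint union of $M_{P0}$ and $M_{P1}$, and $\omega_{P0}+\omega_{P1}\le\omega_P$;
\item $v_P$ vanishes outside $M_P$, and $v_P=0$ if $|P|>L$;
\item $|v_P|\le\beta_{|P|}$ and $\|v_P\|_{L^2(\lambda)}\le\beta_{|P|}\,\omega_P^{r/2}$.
\end{enumerate}
\end{assumption}

Let $\Pi$ be a Poisson process with intensity $\lambda$. Put $x_P:=\int v_P\dd(\Pi-\lambda)$ and $x^P:=(x_Q)_{Q\succeq P,\,|Q|\le L}$. In any finite number of variables, let $\cG$ be the set of holomorphic functions on $\{\|\Im x\|<1\}$ that are bounded by $1$. For a finite complex measure $\mu$ on the real points, put $\|\mu\|_*:=\sup_{G\in\cG}|\mu(G)|$. Integrating out one group of variables at a time shows that $\|\mu\otimes\mu'\|_*\le\|\mu\|_*\|\mu'\|_*$.

\begin{definition}
A \emph{twist} is a measurable function $\chi:M\to\CC$ with $|\chi|\le1$. We set
\[
\cI_P^\chi(G):=\E\Big[G(x^P)\prod_{\zeta\in\Pi\cap M_P}\chi(\zeta)\Big].
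\]
For $R\ge0$, let $\Gamma_P(R)$ be the least $\Gamma\in\N\cup\{\infty\}$ with the following property. For every twist $\chi$ there is a rule $\cA$ with at most $\Gamma\e^{R/r}$ nodes and mass at most $\Gamma$ such that $\|\cI_P^\chi-\cA\|_*\le\e^{-R}$.
\end{definition}

If $|P|>L$, there are no variables and $\Gamma_P(R)=1$. Our aim is to show that $\log\Gamma_\emptyset(R)$ grows sublinearly in $R$.

\subsection{Compression of Moment Tensors}

A \emph{simple tensor} of \emph{mass} $|w|$ is a tensor $w\,f_1\otimes\dots\otimes f_q$ with $w\in\CC$ and real vectors $f_i$ such that $\|f_i\|\le1$. Let $\|\sT\|_\pi$ be the infimum of the total mass over all representations of $\sT$ as a finite sum of simple tensors.

\begin{definition}
A tensor $\sT$ is a \emph{block of size} $\delta$ if, for some $N\in\N$, it is a sum of at most $N$ simple tensors of total mass at most $\delta$, and $\|\sT\|_\pi\le\delta N^{-r}$. We denote by $[\sT]$ the infimum of $\sum_i\delta_i^p$ over all representations of $\sT$ as a finite sum of blocks of sizes $\delta_i$.
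\end{definition}

The tensor product of blocks of sizes $\delta$ and $\delta'$ is a block of size $\delta\delta'$. Hence $[\cdot]$ is subadditive and submultiplicative under $\otimes$. It is invariant under permutations of the factors, and $[w\sT]=|w|^p[\sT]$.

\begin{lemma}\label{lem:compress}
Let $[\sT]<\xi\le1$ and $n>0$. Then there is a sum $\sT'$ of at most $\xi n$ simple tensors of total mass at most $\xi$ with $\|\sT-\sT'\|_\pi\le\xi n^{-r}$.
\end{lemma}
\begin{proof}
Take blocks with $\sum\delta_i^p<\xi$, and keep those with $N_i\le n\delta_i^p$. Their total mass is at most $\sum\delta_i\le\sum\delta_i^p$. A discarded block has norm at most $\delta_i(n\delta_i^p)^{-r}=n^{-r}\delta_i^p$.
\end{proof}

The next lemma is the source of the exponent $r$. The rank of a piece of a cumulant tensor is governed by its second finest level.

\begin{lemma}\label{lem:moments}
For every vertex $P$, every twist $\chi$ and every $q\ge1$, the tensor $\mathsf m_q:=\cI_P^\chi(x\mapsto x^{\otimes q})$ satisfies
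\[
[\mathsf m_q]\le\big(Cq^2(1+\omega_P)2^{-\varepsilon p|P|/2}\big)^q .
\]
\end{lemma}
\begin{proof}
Let $\ell=|P|$ and $v=(v_Q)_{Q\succeq P,\,|Q|\le L}$. Apply \eqref{eq:pgf} on $M_P$ to $f=\chi\e^{u\cdot v}$, multiply by $\e^{-u\cdot\int v\dd\lambda}$, and differentiate at $u=0$. This gives
\begin{equation}\label{eq:cumulant}
\mathsf m_q=\e^{\int_{M_P}(\chi-1)\dd\lambda}\sum_{\mathcal P}\bigotimes_{I\in\mathcal P}\mathsf c_{|I|},\qquad
\mathsf c_1=\int(\chi-1)v\dd\lambda,\quad \mathsf c_q=\int\chi\,v^{\otimes q}\dd\lambda\quad(q\ge2).
\end{equation}
Here $\mathcal P$ runs over the at most $q^q$ partitions of $\{1,\dots,q\}$, and $\mathsf c_{|I|}$ occupies the positions in $I$.

Let $q\ge2$, and consider the part of $\mathsf c_q$ whose indices have prescribed lengths $\ell_1,\dots,\ell_q\ge\ell$. After a permutation, $\ell_1\ge\dots\ge\ell_q$. An entry vanishes unless its indices lie on one branch. Writing $Q^{(i)}$ for the prefix of $Q$ of length $\ell_i$, this part is therefore
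\[
\sum_{Q\succeq P,\ |Q|=\ell_1}a_Q\,e_Q\otimes e_{Q^{(2)}}\otimes\dots\otimes e_{Q^{(q)}},\qquad
|a_Q|\le\beta\,\omega_{Q^{(2)}}^r,\quad\beta:=\prod_{i=1}^q\beta_{\ell_i},
\]
where the $e_Q$ are the unit vectors. The bound uses the $L^2$ estimate for the first two factors, the uniform estimate for the others, and $\omega_Q\le\omega_{Q^{(2)}}$.

Number the vertices of length $\ell_2$ below $P$ in order of decreasing $\omega$. The $i$-th one has $\omega\le\omega_P/i$. For $0\le g\le\ell_2$, let $\sT_g$ collect the terms in which the number of $Q^{(2)}$ lies in $[2^g,2^{g+1})$. These terms satisfy $|a_Q|\le a:=\beta\omega_P^r2^{-gr}$. The vertex $Q^{(2)}$ determines $Q^{(3)},\dots,Q^{(q)}$. Grouping the terms by $Q^{(2)}$ and separating real and imaginary parts, we write $\sT_g$ as a sum of at most $2^{g+1}$ simple tensors of mass $a$ each. Moreover, if $\epsilon^2,\dots,\epsilon^q$ are independent vectors of independent random signs, then
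\[
\sT_g=\E\Big[\Big(\sum_Qa_Q\,\epsilon^2_{Q^{(2)}}\cdots\epsilon^q_{Q^{(q)}}\,e_Q\Big)\otimes\epsilon^2\otimes\dots\otimes\epsilon^q\Big],
\]
with the sum over the terms of $\sT_g$. Thus $\|\sT_g\|_\pi\le2a$. Since $r\ge1$, the tensor $\sT_g$ is a block of size $2^{1+r}\beta\omega_P^r$. Summing over $g$ and over the lengths,
\[
[\mathsf c_q]\le2\omega_P^{rp}\Big(\sum_{\ell'\ge\ell}(1+\ell')\beta_{\ell'}^p\Big)^q\le\big(C(1+\omega_P)2^{-\varepsilon p\ell/2}\big)^q .
\]

For $q=1$ put $y:=\int_{M_P}(1-\Re\chi)\dd\lambda\ge0$. Because $|\chi-1|^2\le2(1-\Re\chi)$, we have $\|\mathsf c_1\|\le\sqrt{2y}\,\beta_\ell\,\omega_P^{r/2}$. A vector is a sum of two simple tensors, so $[\mathsf c_1]\le C(1+y)^p(1+\omega_P)2^{-\varepsilon p\ell/2}$. The prefactor in \eqref{eq:cumulant} has modulus $\e^{-y}$, and $\e^{-y}(1+y)^q\le q^q$. The assertion follows.
\end{proof}

\subsection{Induction on Scales}

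We need two elementary one-dimensional facts, proved in Appendix~\ref{app:interp}.

\begin{lemma}\label{lem:interp}
Let $g$ be holomorphic and bounded by $1$ on $\{|\Im u|<1\}$. The following numbers can be chosen independently of $g$.
\begin{enumerate}[(i)]
\item For integers $0\le q<H$ there are real $u_1,\dots,u_H$ and $w_1,\dots,w_H$ with $\sum|w_i|\le2H(8H^2)^q$ and
\[
\Big|\frac{g^{(q)}(0)}{q!}-\sum_iw_ig(u_i)\Big|\le2\cdot8^q\e^{-H}.
\]
\item For $X\ge2$ there are at most $CX^4$ triples $(w_i,t_i,u_i)\in\CC\times\R\times\R$ with $|w_i|\le1$ and
\[
\Big|g(u)-\sum_iw_i\e^{it_iu}g(u_i)\Big|\le CX^4\e^{|u|-X}\qquad(u\in\R).
\]
\end{enumerate}
\end{lemma}

In the next two lemmas, $K:=2+R+\omega_P$. The first lemma ends the induction.

\begin{lemma}\label{lem:base}
There are $\eta,c_0\in(0,1)$ such that $\Gamma_P(R)\le2$ whenever $K\le c_02^{\eta|P|}$.
\end{lemma}
\begin{proof}
Let $\ell=|P|$, let $H$ be the least even integer with $H\ge K+2+2/\varepsilon$, and put $\xi=(100H)^{-3}$. We have $H\le CK$ and $2^{-\ell}\le(c_0/K)^{1/\eta}$. By Lemma~\ref{lem:moments}, we can therefore choose $\eta$ and $c_0$ so small that
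\begin{equation}\label{eq:small}
[\mathsf m_q]<\xi^q\quad(1\le q<H),\qquad 6\big(2AH^{1+r}2^{-\varepsilon\ell/2}\big)^H\le\e^{-H}.
\end{equation}

Let $G\in\cG$, and let $G_q$ be the homogeneous parts of its Taylor series at $0$. Cauchy's estimate gives $|G_q(x)|\le\|x\|^q$. Considering $\|x\|\le\frac12$ and $\|x\|>\frac12$ separately, we get
\[
\Big|G(x)-\sum_{q<H}G_q(x)\Big|\le3(2\|x\|)^H\qquad\text{for all real }x.
\]
Formula \eqref{eq:cumulant} with $\chi=1$ yields $\E x_Q^H\le(H^{1+r}\beta_{|Q|})^H$ for $Q\succeq P$. Since $\varepsilon H\ge2$, the expected remainder is at most
\[
3\sum_{\ell'\ge\ell}2^{\ell'}\big(2H^{1+r}\beta_{\ell'}\big)^H\le6\big(2AH^{1+r}2^{-\varepsilon\ell/2}\big)^H\le\e^{-H}.
\]

The constant term is integrated exactly by one node of mass at most $1$. For $q\ge1$ we have $\cI_P^\chi(G_q)=\check G_q(\mathsf m_q)$, where the linear functional $\check G_q$ is given by polarization:
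\[
\check G_q(f_1\otimes\dots\otimes f_q)=\frac{q^q}{2^qq!}\sum_{\epsilon\in\{\pm1\}^q}\epsilon_1\cdots\epsilon_q\,G_q\Big(\frac1q\sum_i\epsilon_if_i\Big).
\]
In particular $|\check G_q(\sT)|\le\e^q\|\sT\|_\pi$. Compress $\mathsf m_q$ by Lemma~\ref{lem:compress} with $n=\e^{R/r}$, and apply the polarization formula to each simple tensor that is kept. Approximate each resulting value $G_q(f)$ by applying Lemma~\ref{lem:interp}(i) to $g(u)=G(uf)$. The rule obtained in this way does not depend on $G$. Its number of nodes and its mass are at most
\[
1+\sum_{q\ge1}2^qH\xi^qn\le2n\qquad\text{and}\qquad1+\sum_{q\ge1}2H(8\e H^2\xi)^q\le2 .
\]
Its error is at most $\e^{-H}+\sum_{q\ge1}(\e\xi)^q(\e^{-R}+2\cdot8^q\e^{-H})\le\e^{-R}$, because $H\ge R+4$.
\end{proof}

The second lemma is the induction step. The strip of holomorphy does not shrink in this step, which allows us to repeat it any number of times.

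\begin{lemma}\label{lem:step}
For $|P|\le L$ and $R\ge0$ there are $R_0,R_1\ge0$ with
\[
R_0+R_1\le R+C\log K,\qquad\Gamma_P(R)\le K^C\,\Gamma_{P0}(R_0)\,\Gamma_{P1}(R_1).
\]
\end{lemma}
\begin{proof}
By downward induction on $|P|$ we may assume that $\Gamma_{P0}$ and $\Gamma_{P1}$ are finite. By \eqref{eq:pgf}, $\E\,\e^{|x_P|}\le2\exp(C\omega_P^r)$. Apply Lemma~\ref{lem:interp}(ii) to the first variable of $G(x_P,x^{P0},x^{P1})$, with $X$ a sufficiently large multiple of $K^r$. The expected error is then at most $\frac12\e^{-R}$, and the number of terms is at most $K^{C_1}$. We have
\[
\e^{it_ix_P}=\e^{-it_i\int v_P\dd\lambda}\prod_{\zeta\in\Pi\cap M_P}\e^{it_iv_P(\zeta)},
\]
and $\chi_i:=\chi\,\e^{it_iv_P}$ is again a twist. The restrictions of $\Pi$ to $M_{P0}$ and $M_{P1}$ are independent. Hence there are $w_i'$ with $|w_i'|\le1$ such that
\begin{equation}\label{eq:split}
\Big|\cI_P^\chi(G)-\sum_iw_i'\,\big(\cI_{P0}^{\chi_i}\otimes\cI_{P1}^{\chi_i}\big)\big(G(u_i,\cdot,\cdot)\big)\Big|\le\tfrac12\e^{-R}.
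\end{equation}

Fix $i$, and call the two factors $\cI$ and $\cI'$. For $j\in\N$ let $\cA_j$ and $\cA_j'$ be rules for them of accuracy $\e^{-j}$, as in the definition of $\Gamma$. The rules $\cA_0=\cA_0'=0$ have accuracy $1$. Smolyak's rule $\mathcal S=\sum_{j=1}^J(\cA_j-\cA_{j-1})\otimes\cA'_{J-j}$ satisfies
\[
\cI\otimes\cI'-\mathcal S=(\cI-\cA_J)\otimes\cI'+\sum_{j=1}^J(\cA_j-\cA_{j-1})\otimes(\cI'-\cA'_{J-j}),
\]
so its error is at most $5J\e^{-J}$. It has at most $2J\Gamma\e^{J/r}$ nodes and mass at most $2J\Gamma$, where $\Gamma$ is the maximum of $\Gamma_{P0}(R_0)\Gamma_{P1}(R_1)$ over integers $R_0,R_1\ge0$ with $R_0+R_1\le J$. Take $J=\lceil R+C_2\log K\rceil$, with $C_2$ so large that $5J\e^{-J}K^{C_1}\le\frac12\e^{-R}$, and insert these rules in \eqref{eq:split}.
\end{proof}

\begin{theorem}\label{thm:tree}
There are $C$ and $\theta_0\in(0,1)$, depending only on $A,\varepsilon,r$, such that under Assumption~\ref{ass:tree}
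\[
\log\Gamma_\emptyset(R)\le C(2+R+\omega_\emptyset)^{\theta_0}\qquad(R\ge0).
\]
\end{theorem}
\begin{proof}
Start at the root with $R_\emptyset=R$. At a visited vertex $P$ put $K_P=2+R_P+\omega_P$. Stop if $|P|>L$ or $K_P\le c_02^{\eta|P|}$; in both cases $\Gamma_P(R_P)\le2$. Otherwise call $P$ \emph{active}, and visit its children with the values $R_{P0},R_{P1}$ from Lemma~\ref{lem:step}. These satisfy $K_{P0}+K_{P1}\le K_P+C\sqrt{K_P}$.

Let $V_\ell$ be the sum of $K_P$ over the visited vertices of length $\ell$, and let $U_\ell$ be the sum of $\sqrt{K_P}$ over the active ones. The number of stopped vertices is one more than the number of active vertices, so
\[
\log\Gamma_\emptyset(R)\le\log2+C\sum_\ell U_\ell .
\]
The definition of an active vertex gives $U_\ell\le C2^{-\eta\ell/2}V_\ell$. Hence $V_{\ell+1}\le(1+C2^{-\eta\ell/2})V_\ell$, and $V_\ell\le CK_\emptyset$ for all $\ell$. The Cauchy--Schwarz inequality also gives $U_\ell\le2^{\ell/2}V_\ell^{1/2}$. Splitting the sum where $2^{(1+\eta)\ell}=K_\emptyset$, we obtain
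\[
\sum_\ell U_\ell\le C\sum_\ell\min\big\{2^{\ell/2}K_\emptyset^{1/2},\,2^{-\eta\ell/2}K_\emptyset\big\}\le CK_\emptyset^{1-\eta/(2+2\eta)}.\qedhere
\]
\end{proof}

\section{Quadrature for Smoothed L\'evy Fields}\label{sec:levy}

We now bring $Z_k$ into the form required by Theorem~\ref{thm:tree}. Large jumps violate the uniform bound in Assumption~\ref{ass:tree}. We condition on their approximate positions and heights, which leaves a bounded residual.

Fix $\rho>0$ and $0<r<r_*$. By \eqref{eq:rstar} we can choose $t\in(0,\tau/d)$ so close to $\tau/d$ that
\begin{equation}\label{eq:param}
r_1:=2t+1>r\qquad\text{and}\qquad\frac\gamma r>1+\theta d,\quad\text{where }\theta:=\frac1{\min\{1,td\}}.
\end{equation}
Put $\varepsilon_1:=(\tau-td)/2$ and $p:=1/(1+r)$. Theorem~\ref{thm:tree} will be used with $r_1$ in place of $r$.

\subsection{Multiwavelet Coordinates}

For $j\in\Z^d$ let $\Lambda_j=j+[0,1)^d$, and let $|j|$ be the $\ell^1$-norm. Fix an integer $q_0>2\alpha$. We use the piecewise polynomial basis of Alpert \cite{Alpert}. For each dyadic cube $B$ of side $h\le1$, consider the functions that are supported in $B$ and are polynomials of total degree less than $q_0$ on each child of $B$. If $h<1$, we require in addition that they be orthogonal to all polynomials of degree less than $q_0$. Orthogonal bases of these spaces together form an orthogonal basis $(\phi_Q)$ of $L^2(\R^d)$.

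Each index $Q$ has a cube $B_Q\subset\Lambda_{j_Q}$ of side $h_Q$, and each cube has a bounded number of indices. We normalize by $\int\phi_Q^2=|B_Q|$. Then $|\phi_Q|\le C$, and $|\nabla\phi_Q|\le C/h_Q$ on each child. With $g_Q:=|B_Q|^{-1}k*\phi_Q$, the continuity of $k$ gives
\begin{equation}\label{eq:expand}
k(x-y)=\sum_Qg_Q(x)\phi_Q(y)\qquad\text{for all }x,y.
\end{equation}
The following estimate is proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
There is $c_1>0$ such that, with $\vartheta_j:=\e^{-c_1|j|}$, for all $j$ and $h$,
\[
\sup_{x\in\bar D}\ \sum_{Q:\ j_Q=j,\ h_Q=h}|g_Q(x)|\le C\vartheta_j^3h^\tau .
\]
\end{lemma}

Define
\[
b_Q:=b_0\,\vartheta_{j_Q}^2h_Q^{td+\varepsilon_1},\qquad Sx:=\sum_Q\frac{x_Q}{b_Q}\,g_Q .
\]
By Lemma~\ref{lem:kernel}, $S:\ell^\infty\to C(\bar D)$ is bounded. It is the operator norm limit of its truncations $S_L$ to the indices with $|j_Q|\le L$ and $h_Q\ge2^{-L}$. We fix $b_0$ so that $\|S\|\le\rho/2$.

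Call a jump $(y,s)$ with $y\in\Lambda_j$ \emph{small} if $|s|\le1/\vartheta_j$, and \emph{large} otherwise. For small jumps put $v_Q(y,s):=b_Qs\phi_Q(y)$. Let $Z^0$ be the sum of the Gaussian part of $Z$ and the compensated small jumps, and put $x_Q^0:=b_QZ^0(\phi_Q)$. Since $\sigma^2+\int_{|s|\le1/\vartheta_j}s^2\nu(\mathrm ds)\le C\vartheta_j^{-2}$, we have
\begin{equation}\label{eq:vsmall}
|v_Q|\le C\vartheta_{j_Q}h_Q^{\varepsilon_1}\ \text{ on small jumps},\qquad
\Var x_Q^0\le C\vartheta_{j_Q}^2h_Q^{2\varepsilon_1}|B_Q|^{r_1}.
\end{equation}

We divide the set of large jumps into \emph{cells} $\iota=B_\iota\times I_\iota$. For $j\in\Z^d$ and $l\in\Z\setminus\{0\}$, take $I_\iota=[l,l+1)\cap\{|s|>1/\vartheta_j\}$, and let $B_\iota$ run over the dyadic subcubes of $\Lambda_j$ of side $h_\iota\in(\frac12|l|^{-\theta},|l|^{-\theta}]$. On $I_\iota$ we have $\frac12|l|\le|s|\le2|l|$. The cell has intensity $\mu_\iota:=|B_\iota|\nu(I_\iota)$, and cells with $\mu_\iota=0$ are discarded. Let $\lambda_\iota$ be the intensity measure on $\iota$ normalized to a probability measure. Let $\omega_\iota$ be the uniform distribution on $B_\iota$, and let $y_\iota$ be the centre of $B_\iota$. For $(y,s)\in\iota$ put
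\[
v_Q(y,s):=\begin{cases}b_Q\big(s\phi_Q(y)-l\phi_Q(y_\iota)\big)&\text{if }B_Q\supsetneq B_\iota,\\ b_Qs\phi_Q(y)&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:vlarge}
|v_Q(y,s)|\le C\vartheta_{j_Q}^2h_Q^{\varepsilon_1}\,\omega_\iota(B_Q)^t\,\one_{B_Q}(y)\qquad\text{on }\iota.
\end{equation}
Indeed, $|l|\le h_\iota^{-1/\theta}$ and $1/\theta=\min\{1,td\}$. If $B_Q\supsetneq B_\iota$, the bracket is therefore at most $C(1+|l|h_\iota/h_Q)\le Ch_Q^{-1/\theta}\le Ch_Q^{-td}$ in modulus. If $B_Q\subset B_\iota$, we use $|s|\le2h_\iota^{-td}$. In particular, $v=(v_Q)_Q$ satisfies $\|v\|\le C$. By \eqref{eq:expand}, there is a real $z_\iota\in C(\bar D)$ with
\begin{equation}\label{eq:centre}
s\,k(\cdot-y)=z_\iota+Sv(y,s)\quad\text{and}\quad\|z_\iota\|\le k(0)|s|+C\qquad\text{for all }(y,s)\in\iota.
\end{equation}

\begin{lemma}\label{lem:rep}
\leavevmode
\begin{enumerate}[(i)]
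\item $\E\,\e^{a\|x^0\|}<\infty$ for every $a>0$.
\item The numbers $\pi_\iota:=\mu_\iota\e^{\kappa\|z_\iota\|}$ satisfy $\sum_\iota\pi_\iota^p<\infty$.
\item There are almost surely finitely many large jumps $\zeta$. If $\iota(\zeta)$ is the cell of $\zeta$, then for a deterministic $z_0\in C(\bar D)$ a version of $Z_k$ is
\[
Z_k=z_0+Sx^0+\sum_{\zeta\text{ large}}\big(z_{\iota(\zeta)}+Sv(\zeta)\big).
\]
This version has continuous paths, and $\E\,\e^{\kappa\|Z_k\|}<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The variables $x_Q^0$ are centred and infinitely divisible with uniformly bounded jumps, so $\E\cosh(ax_Q^0)\le\exp(C_a\Var x_Q^0)$. The variances are summable by \eqref{eq:vsmall}. Now use $\cosh(a\|x^0\|)\le1+\sum_Q(\cosh(ax_Q^0)-1)$.

(ii) Let $a_l$ be the $\nu$-integral of $\e^{\kappa k(0)|s|}$ over $[l,l+1)\cap\{|s|>1\}$. Then $\sum_l|l|^\gamma a_l<\infty$ by Assumption~\ref{ass:levy}. For given $l$ there are at most $C|l|^{\theta d}\log^d(2|l|)$ cells, and each has $\pi_\iota\le C|l|^{-\theta d}a_l$ by \eqref{eq:centre}. Since $p/(1-p)=1/r$, H\"older's inequality gives
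\[
\sum_\iota\pi_\iota^p\le C\Big(\sum_l|l|^\gamma a_l\Big)^p\Big(\sum_{l\ne0}|l|^{\theta d-\gamma/r}\log^{d/(1-p)}(2|l|)\Big)^{1-p},
\]
which is finite by \eqref{eq:param}.

(iii) By (ii), $\sum\mu_\iota\le\sum\pi_\iota<\infty$. Removing $Z^0$ and the large jumps from $Z$ leaves a drift that is constant on each $\Lambda_j$ and bounded there by $C/\vartheta_j$. Its convolution with $k$ is continuous on $\bar D$; this is $z_0$. By Lemma~\ref{lem:kernel}, the series \eqref{eq:expand} converges in $y$ with respect to the norm $(\sum_j\vartheta_j^{-2}\|\cdot\|_{L^2(\Lambda_j)}^2)^{1/2}$, which controls the standard deviation of $Z^0$. Hence $Z^0(k(x-\cdot))=(Sx^0)(x)$ almost surely for each $x$. The representation now follows from \eqref{eq:centre}. The exponential moment is finite by (i), $\|v\|\le C$ and $\sum\pi_\iota<\infty$.
\end{proof}

\subsection{Construction of the Rules}

We first treat the conditional law of $Z_k$ given the cells of the large jumps.

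\begin{proposition}\label{prop:cond}
For every $\delta\in(0,1)$ there is a constant $C$ with the following property. Let $N\ge0$, let $\bi=(\iota_1,\dots,\iota_N)$ be a tuple of cells, and put $x^\bi:=x^0+\sum_{i=1}^Nv(\zeta_i)$, where the $\zeta_i\sim\lambda_{\iota_i}$ and $x^0$ are independent. For every $R\ge0$ there is a rule $\cA$ with at most $C^{N+1}\e^{(1/r_1+\delta)R}$ nodes such that
\[
|\E F(Sx^\bi)-\cA(F)|\le\e^{-R}\|F\|_{\rho,\kappa}\quad(F\in\cH_{\rho,\kappa}),\qquad
\sum_j|w_j|\e^{\kappa\|z_j\|}\le C^{N+1}\e^{\delta R}.
\]
\end{proposition}
\begin{proof}
It suffices to prove this with a fixed multiple of $\delta$ in the exponents. Constants may depend on $\delta$, but not on $\bi$ or $R$. Let $\|F\|_{\rho,\kappa}\le1$. We make five approximations, each with error at most $\frac15\e^{-R}$ uniformly in $F$.

\emph{Step 1: a bounded integrand.} Put $X=\delta R+C_1(N+1)$. Let $\sat$ be the convolution of $u\mapsto\max\{-X,\min\{X,u\}\}$ with the standard normal density. It is entire and real on $\R$. On $\{|\Im u|<1\}$ it satisfies $|\sat|\le\sqrt\e X$ and $|\sat'|\le\sqrt\e$, hence $|\Im\sat|\le\sqrt\e<2$. For real $u$ we have $|\sat(u)|\le\min\{|u|,X\}$ and $|\sat(u)-u|\le C\e^{(|u|-X)/\delta}$. Apply $\sat$ to each coordinate. By \eqref{eq:lip}, Lemma~\ref{lem:rep}(i) and $\|x^\bi\|\le\|x^0\|+CN$,
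\[
\E\big|F(Sx^\bi)-F(S\sat(x^\bi))\big|\le C\e^{-X/\delta}\,\E\,\e^{(\kappa\rho+1/\delta)\|x^\bi\|}\le C^{N+1}\e^{-X/\delta}.
\]
This is at most $\frac15\e^{-R}$ for a suitable $C_1$.

\emph{Step 2: finitely many variables.} By \eqref{eq:lip} we may replace $S$ by $S_L$ if $L$ is large. Since $\|S_L\|\le\rho/2$, the function $G(x):=\e^{-\kappa\rho X}F(S_L\sat(x))$ belongs to $\cG$. It remains to approximate $\e^{\kappa\rho X}\E G(x^\bi)$.

\emph{Step 3: finite intensity.} For $s_0\in(0,1)$, remove from $Z^0$ the Gaussian part and the jumps with $|s|\le s_0$. In their place, add atoms of mass $\sigma^2/(2s_0^2)$ at $\pm s_0$ to the L\'evy measure. The bounds \eqref{eq:vsmall} remain true. As $s_0\to0$, the modified coordinates converge in law to the original ones, as their characteristic functions show. The class $\cG$ is uniformly bounded and equi-Lipschitz on the real points, so the expectations converge uniformly on $\cG$. We fix $s_0$ small enough. The relevant coordinates of $x^0$ are now compensated Poisson integrals of $v$ over the set $M^0$ of small jumps with $|j|\le L$, which has finite intensity.

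\emph{Step 4: Poissonization.} Let $M$ be the disjoint union of $M^0$ and of one copy of $(\iota_i,\lambda_{\iota_i})$ for each $i$. Let $\Pi$ be the Poisson process on $M$ with the resulting intensity $\lambda$, and let $N_i$ be its number of points in the $i$-th copy. Put $\bar x=\sum_i\int v\dd\lambda_{\iota_i}$ and $\tilde x=\bar x+\int v\dd(\Pi-\lambda)$. Then
\[
\E G(x^\bi)=\e^N\,\E\big[G(\tilde x)\one_{\{N_1=\dots=N_N=1\}}\big].
\]
Let $R'=R+\kappa\rho X+2N+2$ and $H=\lceil R'\rceil$. The average
\begin{equation}\label{eq:parity}
\frac1{2^NH}\sum_{\epsilon\in\{\pm1\}^N}\ \sum_{u\in\CC:\,u^H=1}u^{-N}\prod_{i=1}^N\epsilon_i(u\epsilon_i)^{N_i}
\end{equation}
is the indicator of the event that all $N_i$ are odd and $\sum N_i\equiv N$ modulo $H$. It differs from the previous indicator only if $\sum N_i\ge N+H$. By Chernoff's bound, this has probability at most $\e^{(\e-1)N-N-H}\le\e^{N-H}$. Inserting \eqref{eq:parity} therefore causes an error of at most $\e^{\kappa\rho X+2N-H}\le\frac15\e^{-R}$. Each term is a twisted expectation of $G(\bar x+\cdot)\in\cG$, with $\chi=1$ on $M^0$ and $\chi=u\epsilon_i$ on the $i$-th copy.

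\emph{Step 5: the tree.} Since $\sum_j2^{-2d-|j|}\le1$, Kraft's inequality provides words of length $2d+|j|$, one for each $\Lambda_j$, none of which is a prefix of another. Starting at the word of a cube $B$, place the indices $Q$ with $B_Q=B$ along a chain of consecutive vertices. Then use $d$ further generations to bisect $B$ into its children, and continue in the same way. Each vertex $P$ thus corresponds to a possibly empty set $Y_P\subset\R^d$, which is the disjoint union of $Y_{P0}$ and $Y_{P1}$. The index $Q$ sits at a vertex with $Y_P=B_Q$ and of length at most $C(1+|j_Q|+\log(1/h_Q))$.

Let $M_P$ consist of the jumps with $y\in Y_P$. Put $v_P=0$ at the vertices that carry no index of $S_L$, and put
\[
\omega_P:=\omega(Y_P),\qquad\omega:=\sum_j\vartheta_j^{1/r_1}\one_{\Lambda_j}\dd y+\sum_{i=1}^N\omega_{\iota_i}.
\]
By \eqref{eq:vsmall}, \eqref{eq:vlarge} and $r_1=2t+1\ge1$, we have $|v_Q|\le C\vartheta_{j_Q}h_Q^{\varepsilon_1}$ and
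\[
\|v_Q\|_{L^2(\lambda)}^2\le C\vartheta_{j_Q}h_Q^{2\varepsilon_1}\Big(\vartheta_{j_Q}|B_Q|^{r_1}+\sum_i\omega_{\iota_i}(B_Q)^{r_1}\Big)\le C\vartheta_{j_Q}h_Q^{2\varepsilon_1}\omega(B_Q)^{r_1}.
\]
So Assumption~\ref{ass:tree} holds with exponent $r_1$, with $\omega_\emptyset\le C+N$, and with $A,\varepsilon$ independent of $\bi,L,s_0$. Apply Theorem~\ref{thm:tree} with accuracy $\e^{-R'}$ to each term of \eqref{eq:parity}. The resulting error is at most $\e^{\kappa\rho X+N-R'}\le\frac15\e^{-R}$.

Put $\Gamma=\Gamma_\emptyset(R')$. The final rule has at most $2^NH\Gamma\e^{R'/r_1}$ nodes. They have the form $S_L\sat(x)$ with real $x$, so they are real and of norm at most $\rho X$. Hence $\sum|w_j|\e^{\kappa\|z_j\|}\le\e^{2\kappa\rho X+N}\Gamma$. Finally, $R'\le(1+\kappa\rho\delta)R+C(N+1)$, and $\theta_0<1$ gives $H\Gamma\le C^{N+1}\e^{\delta R}$.
\end{proof}

Summing over the configurations of large jumps yields the main result.

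\begin{theorem}\label{thm:main}
Let $2\alpha>d$ and $\rho>0$, let Assumption~\ref{ass:levy} hold, and define $r_*$ by \eqref{eq:rstar}. For all $r\in(0,r_*)$ and $\varepsilon>0$ there is a constant $C$ such that, for every $n\in\N$, there are $z_1,\dots,z_n\in C(\bar D;\R)$ and $w_1,\dots,w_n\in\R$ with
\[
\Big|\E F(Z_k)-\sum_{j=1}^nw_jF(z_j)\Big|\le Cn^{-r}\|F\|_{\rho,\kappa}\quad\text{for all }F\in\cH_{\rho,\kappa},\qquad
\sum_{j=1}^n|w_j|\e^{\kappa\|z_j\|}\le Cn^\varepsilon .
\]
The same rule satisfies the same bound for holomorphic $F$ with values in any complex Banach space.
\end{theorem}
\begin{proof}
Let $\|F\|_{\rho,\kappa}\le1$. For a tuple $\bi$ of length $N$ put $\pi_\bi=\pi_{\iota_1}\cdots\pi_{\iota_N}/N!$ and
\[
F_\bi(z)=\e^{-\kappa(\|z_0\|+\sum_i\|z_{\iota_i}\|)}F\Big(z_0+\sum_iz_{\iota_i}+z\Big),
\]
so that $\|F_\bi\|_{\rho,\kappa}\le1$. Conditioning on the number and the cells of the large jumps in Lemma~\ref{lem:rep}(iii) gives
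\[
\E F(Z_k)=\e^{\kappa\|z_0\|-\sum_\iota\mu_\iota}\sum_\bi\pi_\bi\,\E F_\bi(Sx^\bi).
\]
By Lemma~\ref{lem:rep}(ii), for every constant $C$,
\begin{equation}\label{eq:sum}
\sum_\bi C^N\pi_\bi^p=\sum_{N\ge0}\frac{(C\sum_\iota\pi_\iota^p)^N}{(N!)^p}<\infty .
\end{equation}
Choose $\delta\in(0,1)$ with $r(1/r_1+\delta)\le1$ and $r\delta\le\varepsilon$, and put $n_\bi=n\pi_\bi^p$.

If $n_\bi\ge1$, use Proposition~\ref{prop:cond} with $R=r\log n_\bi$. This takes at most $C^{N+1}n\pi_\bi^p$ nodes and contributes an error of at most $\pi_\bi n_\bi^{-r}=n^{-r}\pi_\bi^p$ to the sum. If $n_\bi<1$, omit the term. By Lemma~\ref{lem:rep}(i), this contributes at most $C^{N+1}\pi_\bi\le C^{N+1}n^{-r}\pi_\bi^p$.

By \eqref{eq:sum}, the combined rule has at most $Cn$ nodes and error at most $Cn^{-r}$. Its weighted mass is at most $\sum_\bi C^{N+1}\pi_\bi n_\bi^{r\delta}\le Cn^\varepsilon$. Rescale $n$ by a constant and take the real parts of the weights. The last assertion follows by composing $F$ with linear functionals of norm one.
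\end{proof}

\begin{remark}
If $\int_{|s|>1}\e^{\beta|s|}\nu(\mathrm ds)<\infty$ for some $\beta>\kappa k(0)$, then every $\gamma$ is admissible and $r_*=4\alpha/d-1>1$. This covers the Gaussian, Poisson and bi-gamma examples of \cite{EGKKR}, the last for sufficiently fast decay of $\nu$. It also covers noises of infinite variation with such tails.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

Given $n$ nodes, we construct a bounded holomorphic function that vanishes at the nodes, is nonnegative on real functions and has a large expectation. The resulting bounds therefore also hold for adaptive and nonlinear deterministic algorithms that use $n$ values at real points.

\subsection{The Smoothness Barrier}

Let $\mathcal K$ be the operator on $L^2(D)$ with kernel $(k*k)(x-x')$. We write $\lambda_1\ge\lambda_2\ge\dots$ for the eigenvalues of a positive compact operator.

\begin{lemma}\label{lem:eig}
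We have $\lambda_n(\mathcal K)\ge cn^{-4\alpha/d}$ for all $n\in\N$.
\end{lemma}
\begin{proof}
Take $n$ disjointly supported translates in $D$ of a smooth bump of width $cn^{-1/d}$. A function $g$ of unit $L^2$-norm in their span satisfies $\|\nabla g\|_{L^2}^2\le Cn^{2/d}$. Jensen's inequality for the probability measure $(2\pi)^{-d}|\hat g|^2\dd\xi$ gives $(\mathcal Kg,g)\ge(m^2+\|\nabla g\|_{L^2}^2)^{-2\alpha}$. Now apply the max--min principle.
\end{proof}

\begin{theorem}\label{thm:lower1}
If $Z$ is nondeterministic, then $e_n\ge cn^{1-4\alpha/d}$ for all $n\in\N$.
\end{theorem}
\begin{proof}
Let $\mathsf P$ be the orthogonal projection in $L^2(D)$ onto the orthogonal complement of the nodes. Put $q(z)=\int_D(\mathsf Pz)^2\dd x$, $a=1+\rho^2|D|$ and $F=q/(a+q)$. On $\Sigma_\rho$ we have $\Re(a+q)\ge1$, so $F$ is holomorphic and $|F|\le1+a$. It vanishes at the nodes, and $F\ge\min\{1,q\}/(1+a)$ on real functions.

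Write $Z_k=Y+Y'$ with independent summands, where $Y$ comes from the Gaussian part and the compensated jumps with $|s|\le s_1$. Choose $s_1$ so large that the variance $c_2=\sigma^2+\int_{|s|\le s_1}s^2\nu(\mathrm ds)$ is positive. Let $\tilde Y$ be an independent copy of $Y$, and put $W=q(Y-\tilde Y)$. Both $Y+Y'$ and $\tilde Y+Y'$ have the law of $Z_k$, so
\[
\E\min\{1,W\}\le4\,\E\min\{1,q(Z_k)\}.
\]
By Ky Fan's principle and Lemma~\ref{lem:eig},
\[
\E W=2c_2\int q(k(\cdot-y))\dd y=2c_2\trace(\mathsf P\mathcal K)\ge2c_2\sum_{j>n}\lambda_j(\mathcal K)\ge cn^{1-4\alpha/d}.
\]
The cumulant formula for fourth moments gives $\E W^2\le3(\E W)^2+C\int q(k(\cdot-y))^2\dd y\le C\,\E W$. Hence, by the Cauchy--Schwarz inequality,
\[
\E\min\{1,W\}\ge\E\frac W{1+W}\ge\frac{(\E W)^2}{\E W+\E W^2}\ge c\,\E W.\qedhere
\]
\end{proof}

\subsection{The Tail Barrier}

A jump of height about $X$ can be located very precisely from a bounded number of noisy point values. A rule has to resolve all the jumps that can be told apart in this way.

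\begin{lemma}\label{lem:decode}
Let $\theta=1$ if $\tau\ge1$, and let $\theta\in(1,1/\tau)$ otherwise. There are a closed cube $O\subset D\times[\frac12,\frac32]$ and $L\in\N$ with the following property. For every $E\ge1$ and all large $X$ there is a Borel measurable procedure that makes $L$ adaptive queries at points $x\in D$ and returns $(\hat y,\hat s)$. If $(y,s/X)\in O$ and every answer is within $E$ of $s\,k(x-y)$, then
\[
|\hat s-s|\le C_E\qquad\text{and}\qquad|\hat y-y|\le C_EX^{-\theta}.
\]
\end{lemma}
\begin{proof}
Fix $y_0\in D$. The functions $k,\partial_1k,\dots,\partial_dk$ are linearly independent on every punctured ball around $0$, since $k$ is radial and strictly decreasing. So there are $x_0,\dots,x_d\in D\setminus\{y_0\}$ for which $(y,s)\mapsto(s\,k(x_i-y))_{i=0}^d$ has an invertible derivative at $(y_0,1)$. This map is bi-Lipschitz on a small cube $O$ around that point. Query these $d+1$ points and take a best fit with $(\hat y,\hat s/X)\in O$. This determines $s$ up to $C_E$ and $y$ up to $C_E/X$, which settles the case $\tau\ge1$.

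Let $\tau<1$, and suppose we know that $|\hat y-y|\le h:=C_EX^{-\theta'}$ with $1\le\theta'<1/\tau$. Query the $2d$ points $x=\hat y\pm2he_i$. Their distances from $y$ lie in $[h,3h]$. By \eqref{eq:kernel}, restricted to $u\in[h^2,2h^2]$ after differentiation, the radial derivative of $k$ has modulus at least $ch^{\tau-1}$ there. Dividing the answers by $\hat s$ gives $k(x-y)$ up to $C_E/X$, and hence $|x-y|$ up to $C_Eh^{1-\tau}/X$. The identity
\[
|\hat y-2he_i-y|^2-|\hat y+2he_i-y|^2=8h(y_i-\hat y_i)
\]
then determines $y$ up to $C_Eh^{1-\tau}/X$. Thus $\theta'$ improves to $1+(1-\tau)\theta'$. The iterates converge to $1/\tau$, so a number of rounds depending only on $\theta$ and $\tau$ suffices. Projecting each $\hat y$ onto the spatial factor of $O$ keeps all queries in $D$ for large $X$.
\end{proof}

\begin{theorem}\label{thm:lower2}
Suppose that $\nu(\mathrm ds)\ge c|s|^{-1-\gamma_0}\dd s$ on a half-line, where $\gamma_0>0$. Then for every $r>\gamma_0/d_*$ there is $c'>0$ with $e_n\ge c'n^{-r}$ for all $n$. If $\tau\ge1$, this also holds for $r=\gamma_0/(d+1)$.
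\end{theorem}
\begin{proof}
Replacing $Z$ by $-Z$ if necessary, we may assume that the half-line is positive. Take $\theta,O,L$ from Lemma~\ref{lem:decode}. Choose $E$ so that $\prob(\|Z_k\|\le E/2)\ge\frac34$, and so that $L$ independent standard normal variables all lie in $[-E/2,E/2]$ with probability at least $\frac34$.

Divide $O_X=\{(y,s):(y,s/X)\in O\}$ into $N$ congruent boxes $B_i$. Their side is between $5C_E$ and $10C_E$ in the variable $s$, and between $5C_EX^{-\theta}$ and $10C_EX^{-\theta}$ in each spatial variable. For $X=Cn^{1/(1+\theta d)}$ with $C$ large we have $N\ge2n$.

For real $z$, answer each query $x$ by $z(x)$ plus an independent standard normal variable. Let $\Phi_i(z)$ be the probability that the output lies in $B_i$. With the standard normal density $\varphi$ and disjoint Borel sets $A_i\subset\R^L$,
\[
\Phi_i(z)=\int_{A_i}\prod_{l=1}^L\varphi\big(o_l-z(x_l(o_1,\dots,o_{l-1}))\big)\dd o .
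\]
This formula extends $\Phi_i$ holomorphically to complex $z$. Since $|\varphi(o-u)|=\e^{(\Im u)^2/2}\varphi(o-\Re u)$, we have $\sum_i|\Phi_i|\le\e^{L\rho^2/2}$ on $\Sigma_\rho$.

Let $(a_i)$ be a vertex of the polytope of all $a\in[-1,1]^N$ for which $\sum a_i\Phi_i$ vanishes at the $n$ nodes. At least $N-n\ge N/2$ of its entries are $\pm1$; call the corresponding boxes \emph{good}. The function $F=(\sum a_i\Phi_i)^2$ vanishes at the nodes, is bounded by $\e^{L\rho^2}$ and is nonnegative on real functions. Suppose that $z=s\,k(\cdot-y)+z'$, where $\|z'\|\le E/2$ and $(y,s)$ lies in the concentric half-size copy of a good box $B_i$. Then $\Phi_i(z)\ge\frac34$ by Lemma~\ref{lem:decode}, and hence $F(z)\ge\frac14$.

Split off from the jumps of $Z$ an independent Poisson process with intensity $cs^{-1-\gamma_0}\dd y\dd s$ on $O_X$. Its total intensity is of order $X^{-\gamma_0}$. With probability at least $cX^{-\gamma_0}$, it consists of exactly one point, which lies in the half-size copy of a good box. The remaining field coincides with $Z_k$ with probability tending to $1$ as $X\to\infty$. For large $X$ it therefore has norm at most $E/2$ with probability at least $\frac12$. Thus $\E F(Z_k)\ge cX^{-\gamma_0}\ge c'n^{-\gamma_0/(1+\theta d)}$. The number $1+\theta d$ equals $d_*$ if $\tau\ge1$, and can be taken arbitrarily close to $d_*$ otherwise.
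\end{proof}

Theorems~\ref{thm:main}, \ref{thm:lower1} and \ref{thm:lower2} together determine the optimal exponent.

\begin{corollary}\label{cor:sharp}
Let $2\alpha>d$ and $\rho>0$.
\begin{enumerate}[(i)]
\item If $Z$ is nondeterministic and Assumption~\ref{ass:levy} holds with $\gamma\ge d_*(4\alpha/d-1)$, then
\[
e_n=n^{-(4\alpha/d-1)+o(1)}.
\]
\item If $\kappa=0$, $\nu(\{|s|>X\})=O(X^{-\gamma_0})$ as $X\to\infty$, and $\nu(\mathrm ds)\ge c|s|^{-1-\gamma_0}\dd s$ on a half-line, then
\[
e_n=n^{-\min\{4\alpha/d-1,\ \gamma_0/d_*\}+o(1)}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For stable noise of index $\gamma_0\in(0,2)$ and $2\alpha\ge d+1$, the optimal exponent is $\gamma_0/(d+1)$, however smooth the kernel is. It exceeds the Monte Carlo exponent $\frac12$ if and only if $\gamma_0>(d+1)/2$, which never happens for $d\ge3$.
\end{remark}

\section{Moments of Solutions of the Random Diffusion Equation}\label{sec:pde}

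We return to \eqref{eq:pde}, with the mixed boundary conditions of \cite{EGKKR}. Let $\partial_D\subset\partial D$ have positive surface measure, and let $V=\{v\in H^1(D):v=0\text{ on }\partial_D\}$ with the norm $\|\nabla v\|_{L^2}$. The source term and the Neumann data are combined in $f\in V'$, and $g\in H^1(D)$ extends the Dirichlet data. For $z\in C(\bar D)$, the solution $u(z)\in g+V$ is defined by
\[
\int_DT(z)\nabla u(z)\cdot\nabla v\dd x=f(v)\qquad(v\in V).
\]
We write $U(z)=(u(z),T(z)\nabla u(z))\in\mathcal X:=H^1(D)\times L^2(D)^d$ for the solution together with its flux.

\subsection{Convergence Rates}

\begin{assumption}\label{ass:T}
The function $T$ is holomorphic on $\{|\Im z|<\rho\}$ and real on $\R$. For some $\kappa_0\ge0$ it satisfies there
\[
\Re T(z)\ge c|T(z)|,\qquad c\,\e^{-\kappa_0|\Re z|}\le|T(z)|\le C\e^{\kappa_0|\Re z|}.
\]
\end{assumption}

For $\rho<\pi/2$ this holds for $T=\exp$ with $\kappa_0=1$. It holds with $\kappa_0=0$ for the smoothed step $T(z)=a_-+(a_+-a_-)/(1+\e^{-z})$, $0<a_-<a_+$, which models a two-phase medium.

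\begin{lemma}\label{lem:holo}
Under Assumption~\ref{ass:T}, $U$ is holomorphic on $\Sigma_\rho$, and
\[
\|U(z)\|_{\mathcal X}\le C(\|f\|_{V'}+\|g\|_{H^1})\,\e^{\kappa_0\|\Re z\|}.
\]
\end{lemma}
\begin{proof}
The map $z\mapsto a=T(z)$ is holomorphic into $C(\bar D;\CC)$. The associated operator $V\to V'$ is invertible by the Lax--Milgram lemma, and inversion is holomorphic. Put $u_0=u-g$ and $J^2=\int|a||\nabla u_0|^2$. Testing with $\bar u_0$ and taking real parts gives
\[
cJ^2\le\big(\|f\|_{V'}\|1/a\|^{1/2}+\|\nabla g\|_{L^2}\|a\|^{1/2}\big)J .
\]
The bound follows from $\|\nabla u_0\|_{L^2}\le\|1/a\|^{1/2}J$, $\|a\nabla u_0\|_{L^2}\le\|a\|^{1/2}J$ and Poincar\'e's inequality.
\end{proof}

We give $\mathcal X^{\otimes q}$ the projective norm $\|\cdot\|_\otimes$, which for $q=2$ is the trace norm. An error bound in this norm controls all bounded $q$-linear quantities of interest at once.

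\begin{theorem}\label{thm:pde}
Let $2\alpha>d$ and $q\in\N$. Let $T$ satisfy Assumption~\ref{ass:T}, and let Assumption~\ref{ass:levy} hold with $\kappa=q\kappa_0$. For $r\in(0,r_*)$, the rules of Theorem~\ref{thm:main} satisfy, for all $f$ and $g$,
\[
\Big\|\E\big[U(Z_k)^{\otimes q}\big]-\sum_{j=1}^nw_jU(z_j)^{\otimes q}\Big\|_\otimes\le Cn^{-r}\big(\|f\|_{V'}+\|g\|_{H^1}\big)^q .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:holo}, Theorem~\ref{thm:main} applies to $F=U^{\otimes q}$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}[(i)]
\item For $T=\exp$, every $r<4\alpha/d-1$ is admissible once $\int_{|s|>1}\e^{\beta|s|}\nu(\mathrm ds)<\infty$ for some $\beta>qk(0)$. The integrability theorem of \cite{EGKKR} obtains the existence of the $q$-th moment for $\beta>2qk(0)$ and $\int|s|\,\nu(\mathrm ds)<\infty$.
\item For the two-phase model, the theorem applies to every noise whose L\'evy measure has a positive moment at infinity. This includes all stable noises.
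\end{enumerate}
\end{remark}

\subsection{Optimality for the Second Moment}

The smoothness barrier is attained by the diffusion equation itself.

\begin{theorem}\label{thm:pdelower}
Let $T=\exp$ and $g=0$. Let $Z$ be nondeterministic and satisfy Assumption~\ref{ass:levy} with $\kappa=2$. There is $c>0$ such that every rule with $n$ nodes satisfies
\[
\sup_{\|f\|_{V'}\le1}\Big\|\E\big[u(Z_k)\otimes u(Z_k)\big]-\sum_{j=1}^nw_j\,u(z_j)\otimes u(z_j)\Big\|_\otimes\ge cn^{1-4\alpha/d},
\]
where $\|\cdot\|_\otimes$ is the trace norm on $V\otimes V$.
\end{theorem}
\begin{proof}
The error tensor is quadratic in $f$. By polarization we may therefore admit complex $f$, at the cost of a constant factor. Let $f_t(v)=\int_D\e^{itx_1}\partial_1v\dd x$, so that $\|f_t\|_{V'}\le|D|^{1/2}$. For real $z$ and $\phi\in C_c^\infty(D)$, the function $\phi\,\e^{itx_1}/(it)\in V$ solves the equation up to a residual of norm at most $\|1-\e^z\phi\|_{L^2}+O(1/t)$. Letting $\phi$ approach $\e^{-z}$ in $L^2(D)$, we find
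\[
\big\|\nabla u(z)-\e^{-z}\e^{itx_1}e_1\big\|_{L^2}\to0\qquad(t\to\infty).
\]
Multiplication by $\e^{itx_1}$ is unitary. By Lemmas~\ref{lem:rep} and \ref{lem:holo} and dominated convergence, the error therefore tends to the trace norm of $\mathcal M-\sum_jw_j\e^{-z_j}\otimes\e^{-z_j}$ on $L^2(D)$, where $\mathcal M$ has the kernel $\E\,\e^{-Z_k(x)-Z_k(x')}$. This norm is at least $\sum_{j>n}\lambda_j(\mathcal M)$. It remains to show that $\lambda_j(\mathcal M)\ge cj^{-4\alpha/d}$ for large $j$.

By the L\'evy--Khinchine formula, the kernel of $\mathcal M$ is a positive constant times $\e^{\Upsilon(x-x')}$, where
\[
\Upsilon=\sigma^2k*k+\int g_s*g_s\,\nu(\mathrm ds),\qquad g_s:=\e^{-sk}-1 .
\]
The function $\Upsilon$ is positive definite, and so is $\e^\Upsilon-\Upsilon$ by Schur's product theorem.

We claim that $\widehat{k^l}/\hat k$ is bounded by $C^l$ and tends to $l\,k(0)^{l-1}$ at infinity. This is the usual argument for subexponential convolutions, cf.\ \cite{CNW}. Write
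\[
\widehat{k^{l+1}}(\xi)=(2\pi)^{-d}\int_{|\eta|\le|\xi-\eta|}\Big(\widehat{k^l}(\eta)\hat k(\xi-\eta)+\hat k(\eta)\widehat{k^l}(\xi-\eta)\Big)\dd\eta .
\]
On the region of integration, $\hat k(\xi-\eta)/\hat k(\xi)\le4^\alpha$, and this ratio tends to $1$ for fixed $\eta$ as $|\xi|\to\infty$. The claim follows by induction and dominated convergence.

Summing the exponential series gives $\hat g_s/\hat k\to-s\e^{-sk(0)}\ne0$. By Fatou's lemma, $\hat\Upsilon\ge c\hat k^2$ outside a ball. Hence $\mathcal K\le C(\mathcal M+\mathcal K')$, where $\mathcal K'$ is the compression to $L^2(D)$ of the Fourier projection onto this ball. The kernel of $\mathcal K'$ is entire, so its eigenvalues decay faster than any power. Weyl's inequality gives $\lambda_{2j}(\mathcal K)\le C\lambda_j(\mathcal M)+C\lambda_j(\mathcal K')$, and Lemma~\ref{lem:eig} completes the proof.
\end{proof}

\section{Outlook}\label{sec:outlook}

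We have determined the optimal exponent of deterministic quadrature for smoothed L\'evy noise, measured in the number of evaluations of the integrand. Several questions remain.

The rules depend only on the law of $Z_k$ and on the class of integrands, so they can be assembled in advance. We have not analysed the cost of this assembly, and the constants in the proofs are far from practical. The weights have both signs. We do not know whether positive weights attain the same exponent, nor how large the factor $n^{o(1)}$ has to be.

The tail barrier is proved for the whole class $\cH_{\rho,0}$. It is open whether the diffusion equation attains it. For a transformation $T$ that saturates at $\pm\infty$, a better rate is conceivable. The optimal exponent of randomized methods is also open.

Finally, Theorem~\ref{thm:tree} uses neither stationarity nor the form of the marks. This makes it a natural starting point for the randomly oriented anisotropic kernels suggested in \cite{EGKKR} as a model of cracks.

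\appendix

\section{Proof of Lemma \ref{lem:interp}}\label{app:interp}

(i) Let $\tilde g$ be the polynomial of degree less than $H$ that interpolates $g$ at the $H$ Chebyshev points $u_i$ of $[-\frac18,\frac18]$. Hermite's remainder formula, on circles of radius tending to $1$, gives $|g-\tilde g|\le\frac87(\frac27)^H\le2\e^{-H}$ on the disc $|u|\le\frac18$. By Cauchy's estimate, the $q$-th Taylor coefficients of $g$ and $\tilde g$ differ by at most $2\cdot8^q\e^{-H}$. The coefficient of $\tilde g$ has the form $\sum w_ig(u_i)$. The Lebesgue constant of the Chebyshev points is at most $2H$. By Markov's inequality, differentiation has norm at most $8H^2$ on polynomials of degree less than $H$ on this interval. Hence $\sum|w_i|\le2H(8H^2)^q$.

(ii) Put $W(u)=\frac12(\tanh(u+2X)-\tanh(u-2X))$. On the strip, $|W(u)|\le C\min\{1,\e^{4X-2|\Re u|}\}$. On $\R$ we have $0<W<1$, and $1-W\le C\e^{-2X}$ on $[-X,X]$. The periodization
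\[
\tilde g(u)=\sum_{l\in\Z}(Wg)(u+6Xl)
\]
is holomorphic and bounded by $C$ on the strip. It differs from $Wg$ by at most $C\e^{-2X}$ on $[-3X,3X]$. A contour shift bounds its Fourier coefficient at the frequency $t_l=\pi l/(3X)$ by $C\e^{-|t_l|}$.

Let $H=\lceil2X^2\rceil$ and $u_j=6Xj/(2H+1)$ for $|j|\le H$. The trigonometric interpolant
\[
\frac1{2H+1}\sum_{|j|,|l|\le H}\e^{it_l(u-u_j)}\tilde g(u_j)
\]
differs from $\tilde g$ on $\R$ by at most $C\sum_{|l|>H}\e^{-|t_l|}\le CX\e^{-2X}$. Replacing $\tilde g(u_j)$ by $W(u_j)g(u_j)$ changes it by at most $CX^2\e^{-2X}$. The resulting sum has the required form and $(2H+1)^2\le CX^4$ terms. It differs from $g$ by at most $C\e^{-X}$ on $[-X,X]$ and by at most $CX^4$ on all of $\R$. This implies the asserted bound.\qed

\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

Formula \eqref{eq:kernel} gives $k(x)\le C\e^{-m|x|/2}$. The derivatives of order $q_0$ of $\e^{-|x|^2/(4u)}$ are bounded by $Cu^{-q_0/2}\e^{-|x|^2/(8u)}$, and $m^2u+|x|^2/(16u)\ge m|x|/2$. Hence the derivatives of $k$ of order $q_0$ are bounded by $C|x|^{\tau-q_0}\e^{-m|x|/2}$.

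Let $h=h_Q$, and let $\varrho$ be the distance from $x$ to $B_Q$. We claim that
\[
|g_Q(x)|\le Ch^\tau(1+\varrho/h)^{\tau-q_0}\e^{-m\varrho/2}.
\]
For $h=1$ this follows from the bound on $k$ with a slightly larger decay rate, which \eqref{eq:kernel} also provides since $\frac12m^2u+|x|^2/(4u)\ge m|x|/\sqrt2$. For $h<1$ and $\varrho\ge h$, it follows from Taylor's formula and the vanishing moments of $\phi_Q$. For $h<1$ and $\varrho<h$, split the integral \eqref{eq:kernel} at $u=h^2$. The first part is bounded by $Ch^\tau$. The second has derivatives of order $q_0$ bounded by $Ch^{\tau-q_0}$, so Taylor's formula applies again.

Since $q_0-\tau>d$, the sum of $(1+\varrho/h)^{\tau-q_0}$ over all cubes of side $h$ is bounded uniformly in $x$ and $h$. For $x\in\bar D$ and $B_Q\subset\Lambda_j$ we have $\varrho\ge|j|/\sqrt d-C$. The lemma follows with $c_1=m/(6\sqrt d)$.\qed

\end{document}
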